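\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,algoruled,boxed,lined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\br}{\overline{r}}
\newcommand{\hmu}{\widehat{\mu}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\step}[2]{\overset{\text{(#1)}}{#2}}

\title{Perturbed Bids as Instruments: A Short Proof of $\sqrt{dT}$ Regret\\
for Causal Bidding in Repeated Second-price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
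An advertiser who loses a sponsored slot may still make a sale, so the value of the slot is a
treatment effect. Wen, Hu, Han, Yao, and Zhou showed that, when this effect is linear in a
$d$-dimensional context, a bidder in $T$ second-price auctions can achieve regret
$O(\sqrt{dT}\log^3T+d\log^5T)$. We give a short, self-contained proof of the stronger bound
$48\sqrt{dT}\log(1+4T)$. The bidder adds symmetric heavy-tailed noise to her value estimate and uses
this noise as an instrumental variable in an online Newton step. The regret of each round is then
charged to the expected decrease of a single potential. The proof needs no concentration inequality
and no estimate of the competing bids, whose distribution may be arbitrary and may change over time.
\end{abstract}

\section{Introduction}

Search platforms sell sponsored slots through auctions, and the second-price auction (SPA) is the
basic model for such sales. A bidder who knows what a slot is worth should bid that amount
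\cite{vickrey}. The difficulty is to find the amount. Some users would reach the advertiser through
organic results anyway, so the slot is worth only the \emph{difference} between the outcomes of
winning and losing. Each auction reveals just one of these two outcomes.

Wen, Hu, Han, Yao, and Zhou \cite{source} study this problem when the expected difference is linear
in an observed context. Their main theorem gives regret $\widetilde O(\sqrt{dT})$ even though the
highest other bid (HOB) is seen only after a win. They estimate the HOB distribution from the
payments, interval by interval, and feed the estimate into inverse-propensity-weighted least squares.
To control the resulting errors, they choose between two families of confidence bounds, add forced
exploration, and run a multi-level elimination scheme that restores independence. Theirs is the only
proof of the theorem that we know of.

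The starting point of that argument is the need to know the probability of winning. We avoid it.
If the bidder adds her own mean-zero noise to the bid, then the noise is uncorrelated with the
baseline outcome, whatever the competitors do. This identifies the treatment effect up to an unknown
nonnegative factor, the covariance between the noise and the event of winning. For a suitable noise
distribution, the same factor appears in the regret. A round that is uninformative is therefore also
cheap, and the factor never has to be estimated. Our contributions are the following.
\begin{itemize}
\item \textbf{(Short proof)} We derive the main theorem of \cite{source} from three elementary
lemmas, each about a single round, and a telescoping sum. No result from the auction or bandit
literature is used as a black box.
\item \textbf{(Sharper regret)} The bound is $48\sqrt{dT}\log(1+4T)$. It saves two logarithmic
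factors and the additive term, and its constant does not depend on the HOB distribution.
\item \textbf{(Weaker assumptions)} The contexts may be adaptive, and the HOB distribution may depend
arbitrarily on the context and the past. This covers the contextual HOBs left open in
\cite[Appendix~B]{source}. The algorithm does not even use the observed payment.
\end{itemize}

\subsection{Related Work}

\paragraph{Bidding with unknown ad value}
Regret bounds for a bidder who learns her value by winning were given in \cite{weed,feng}. The
treatment-effect view is taken in \cite{waisman}, and its regret theory is developed in
\cite{wen-fpa,hu} for first-price auctions and in \cite{source} for SPAs. The last is the closest work
to ours, and we take the problem from it. Its proof builds on the interval splitting of \cite{han},
the weighted regression of \cite{wen-fpa}, and the level structure of \cite{auer}.

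\paragraph{Randomization as an instrument}
Identification through a randomized instrument is classical \cite{imbens}. Lewis and Wong
\cite{lewis} advocate bid-level randomization as an instrument for ad incrementality, with exploration
driven by the uncertainty of the estimate. Instruments in online learning are studied in
\cite{kallus,dellavecchia}. Centering a random action to cancel an arbitrary baseline reward is the
main device of semiparametric bandits \cite{greenewald,krishnamurthy}. Lemma~\ref{lem:iv} is an
instance of these ideas.

\paragraph{Second-order methods and randomized exploration}
Our update is the online Newton step \cite{hazan}, and our potential comes from its interpretation as
Gaussian exponential weights \cite{hoeven}. Running this method on random and possibly nonconvex
quadratics, while exploring at the scale of the current covariance, is an idea from bandit convex
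optimization \cite{lattimore,fokkema}. Charging the regret of each round to estimation error through
polynomially decaying exploration is in the spirit of inverse gap weighting \cite{abe,foster}. What we
add is the noise distribution \eqref{eq:tail} and the observation that it makes the regret in an SPA
match the drift of the potential, for every HOB distribution at once.

\subsection{Notations}
We write $[T]=\{1,\dots,T\}$, $\indic[\cdot]$ for an indicator, and
$\clip(z)=\min\{1,\max\{0,z\}\}$. For a positive definite matrix $A$, let
$\|x\|_A^2=x^\top Ax$, and let $\preceq$ be the semidefinite order. Logarithms are natural, and
$\widetilde O(\cdot)$ hides logarithmic factors. Throughout, $L=\log(1+4T)>1$.

\subsection{Organization}
Section~\ref{sec:formulation} states the model and the theorem. Section~\ref{sec:perturb} describes
the algorithm and bounds the regret of one perturbed bid. Section~\ref{sec:newton} analyzes the update
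and proves the theorem. The three lemmas are proved in Appendices~\ref{app:iv}--\ref{app:drift}.

\section{Problem Formulation and Main Results}\label{sec:formulation}

\subsection{Problem Formulation}

In round $t\in[T]$, the bidder sees a context $x_t\in\R^d$ with $\|x_t\|_2\le1$ and bids
$b_t\in[0,1]$. The round has a hidden triple $(v_{t,1},v_{t,0},m_t)\in[0,1]^3$, consisting of the
outcome of winning, the outcome of losing, and the HOB. With $\Delta v_t=v_{t,1}-v_{t,0}$, a bid $b$
earns
\[
r_t(b)=\indic[b\ge m_t](\Delta v_t-m_t)+v_{t,0}.
\]
After bidding, she observes whether she won and the corresponding outcome:
\[
W_t=\indic[b_t\ge m_t],\qquad y_t=v_{t,0}+W_t\Delta v_t .
\]
The binary feedback of \cite{source} also reveals $m_t$ when $W_t=1$. We will not need this.

Let $\Fcal_t$ be generated by $x_t$ and everything that happened before round $t$, and write
$\E_t,\PP_t$ for conditioning on $\Fcal_t$. The bidder's random draws in round $t$ are independent of
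$(\Fcal_t,v_{t,1},v_{t,0},m_t)$. We make one assumption.

\begin{assumption}[Linear treatment effect]\label{assum}
There is an unknown $\theta_*\in\R^d$ with $\|\theta_*\|_2\le1$ such that, for every $t$,
\[
\E[\Delta v_t\mid\Fcal_t,m_t]=\mu_t,\qquad\text{where }\mu_t=\theta_*^\top x_t .
\]
\end{assumption}

The expected payoff of a bid $b$ and the regret of an algorithm $\pi$ are
\begin{align}
\br_t(b)&=\E_t[r_t(b)]=\E_t\big[\indic[b\ge m_t](\mu_t-m_t)\big]+\E_t[v_{t,0}],\label{eq:payoff}\\
R(\pi)&=\E\bigg[\sum_{t=1}^T\Big(\max_{b\in[0,1]}\br_t(b)-\br_t(b_t)\Big)\bigg].\notag
\end{align}

\paragraph{The model of \cite{source} as a special case.}
There the contexts are oblivious, so we may condition on them. The triples are then independent over
time, $\E[\Delta v_t]=\theta_*^\top x_t$, and the HOBs are i.i.d.\ with a CDF $G$ that puts mass at
most $\lambda$ on each interval of length $\omega$, for known $\omega,\lambda\in(0,1)$. Equation~(1) of
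\cite{source}, through which the regret is defined, gives the expected payoff as
\[
\E[r_t(b)]=G(b)\,\theta_*^\top x_t-\int_{[0,b]}m\,\mathrm{d}G(m)+\E[v_{t,0}].
\]
This identity says that $\E[\indic[m_t\le b]\Delta v_t]=G(b)\theta_*^\top x_t$ for all $b\in[0,1]$,
which is equivalent to $\E[\Delta v_t\mid m_t]=\theta_*^\top x_t$. This unconfoundedness condition is
thus part of their model, although it is not one of their numbered assumptions. (Their Lemma~2 also
relies on it, and \cite{wen-fpa} assumes unconfoundedness explicitly.) With independence over time, it
gives Assumption~\ref{assum}, and the two definitions of regret agree.

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assum}, for all $d,T\ge1$, Algorithm~\ref{alg} with
$\eta=\frac14\min\{1,\sqrt{d/T}\}$ satisfies
\[
R(\pi)\le48\sqrt{dT}\,\log(1+4T).
\]
\end{theorem}

Since the model of \cite{source} is a special case, its main theorem follows at once.

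\begin{corollary}[Theorem 1 of \cite{source}]
Under the assumptions and the binary feedback of \cite{source}, there is an algorithm with regret
$O(\sqrt{dT}\log^3T+d\log^5T)$.
\end{corollary}

Table~\ref{tab} compares the two results. By the $\Omega(\sqrt{dT})$ lower bound for $T\ge d^2$ in
\cite[Theorem~2]{source}, Theorem~\ref{thm:main} is within one logarithmic factor of optimal in that
range.

\begin{table}[ht]
\centering
\caption{Regret Upper Bounds and Their Requirements}\label{tab}
\begin{tabular}{lcc}
\toprule
 & Theorem 1 of \cite{source} & Theorem~\ref{thm:main}\\
\midrule
Regret & $O(\sqrt{dT}\log^3T+d\log^5T)$ & $48\sqrt{dT}\log(1+4T)$\\
HOB distribution & fixed, $(\omega,\lambda)$-locally-bounded & arbitrary, time-varying\\
Contexts & oblivious & adaptive\\
Feedback used & $W_t$, $y_t$, and the payment & $W_t$ and $y_t$\\
\bottomrule
\end{tabular}
\end{table}

\section{Bidding with a Random Perturbation}\label{sec:perturb}

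Algorithm~\ref{alg} stores an estimate $\theta_t$ in the unit ball and a matrix $A_t$. It bids the
estimated value $\hmu_t$ plus a perturbation $\xi_t$, whose scale $\sigma_t$ is set by $A_t$. Each
round requires one rank-one update and one projection onto the ball.

\begin{algorithm}[ht]
\caption{Perturbed Bidding with Newton Updates}\label{alg}
\textbf{Input:} horizon $T$, step size $\eta\in(0,\frac14]$. Set $\theta_1\gets0$ and $A_1\gets I$.

\For{$t=1$ \KwTo $T$}{
Observe $x_t$. Set $\hmu_t\gets\theta_t^\top x_t$, \ $s_t\gets\|x_t\|_{A_t^{-1}}$, \ and
$\sigma_t\gets\sqrt{s_t^2+1/T}$.

Draw independent $U_t\sim\mathrm{Unif}(0,1)$ and $Z_t\sim\mathrm{Unif}\{-1,+1\}$.

Set $\rho_t\gets\min\{2,\sigma_t\sqrt{1/U_t-1}\}$ and $\xi_t\gets Z_t\rho_t$.

Bid $b_t\gets\clip(\hmu_t+\xi_t)$, and observe $W_t$ and $y_t$.

Set the weight $\alpha_t\gets\eta\,\xi_t/\sigma_t^2$ and the residual $e_t\gets y_t-W_t\hmu_t$.

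$A_{t+1}\gets A_t+\alpha_tW_tx_tx_t^\top$.

$\theta_{t+1}\gets\argmin_{\|\theta\|_2\le1}
\big\|\theta-(\theta_t+\alpha_te_tA_{t+1}^{-1}x_t)\big\|_{A_{t+1}}$.
}
\end{algorithm}

The weight $\alpha_t$ may be negative, but $A_t$ stays positive definite. Indeed,
$|\xi_t|\le2$ and $s_t\le\sigma_t$, and $x_tx_t^\top\preceq s_t^2A_t$ by the Cauchy--Schwarz
inequality. Hence, by induction,
\begin{equation}\label{eq:stable}
|\alpha_t|s_t^2\le2\eta\le\tfrac12,\qquad A_{t+1}\succeq\tfrac12A_t\succ0 .
\end{equation}
We write $\delta_t=\mu_t-\hmu_t$ for the estimation error. Since $|\mu_t|,|\hmu_t|\le1$ and
$y_t\in[0,1]$, we have $|\delta_t|\le2$ and $|e_t|\le2$.

\subsection{The Perturbation as an Instrument}

The radius $\rho_t\in[0,2]$ is constructed so that
\begin{equation}\label{eq:tail}
\PP_t(\rho_t\ge a)=\frac{\sigma_t^2}{\sigma_t^2+a^2}\qquad\text{for }0\le a\le2 .
\end{equation}
Integrating this tail and using $\sigma_t^2\ge1/T$ gives
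\begin{equation}\label{eq:moments}
\E_t[\rho_t]=\sigma_t\arctan(2/\sigma_t)\le2\sigma_t,\qquad
\E_t[\rho_t^2]=\sigma_t^2\log(1+4/\sigma_t^2)\le\sigma_t^2L .
\end{equation}
The analysis is organized around the \emph{strength} of the instrument,
\[
\kappa_t=\E_t[\xi_tW_t].
\]
To express it in terms of the HOB, define for $z\in\R$ and $a\ge0$
\[
F_t(z)=\PP_t\big(m_t\le\clip(z)\big),\qquad
\phi_t(a)=a\,\big(F_t(\hmu_t+a)-F_t(\hmu_t-a)\big).
\]
Both functions are nondecreasing, and $0\le\phi_t(a)\le a$. The algorithm has no access to
$\kappa_t$, $F_t$, or $\phi_t$.

\begin{lemma}[Instrument identities]\label{lem:iv}
In every round, $\kappa_t=\frac12\E_t[\phi_t(\rho_t)]\in[0,\sigma_t]$ and
$\E_t[\xi_te_t]=\kappa_t\delta_t$.
\end{lemma}

\subsection{Regret of a Perturbed Bid}

A bid in an SPA incurs regret only when the HOB falls between the bid and the true value. Both lie
within $\max\{\rho_t,|\delta_t|\}$ of $\hmu_t$, so the regret is controlled by $\phi_t$ at this radius.
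By \eqref{eq:tail}, the perturbation reaches the radius $|\delta_t|$ with probability
$\sigma_t^2/(\sigma_t^2+\delta_t^2)$, even though $\delta_t$ is unknown. This leads to the key
inequality.

\begin{lemma}[One-round regret]\label{lem:regret}
In every round, the regret $\ell_t=\max_{b\in[0,1]}\br_t(b)-\br_t(b_t)$ lies in $[0,2]$ and satisfies
\[
\E_t[\ell_t]\le4\kappa_t\,\frac{\sigma_t^2+\delta_t^2}{\sigma_t^2}.
\]
\end{lemma}

\section{Value Estimation without Propensity Scores}\label{sec:newton}

\subsection{The Newton Step and Its Potential}

The last two lines of Algorithm~\ref{alg} are an online Newton step on the random quadratic
$\theta\mapsto\alpha_t\big(\frac12W_t(\theta^\top x_t)^2-y_t\,\theta^\top x_t\big)$. By
Lemma~\ref{lem:iv}, its conditional mean is
$\frac{\eta\kappa_t}{2\sigma_t^2}(\theta^\top x_t-\mu_t)^2$ up to an additive constant. On average,
then, the algorithm performs least squares on the true values, with weights that it does not know. We
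measure its progress by
\[
\Psi_t=\|\theta_t-\theta_*\|_{A_t}^2-\log\det A_t .
\]
Up to a constant, this is $-2$ times the log-density of $\mathcal N(\theta_t,A_t^{-1})$ at $\theta_*$.

\begin{lemma}[One-round progress]\label{lem:drift}
In every round,
\[
\E_t[\Psi_t-\Psi_{t+1}]\ge\eta\kappa_t\,\frac{s_t^2+\delta_t^2}{\sigma_t^2}-12\eta^2L .
\]
\end{lemma}

The term $\delta_t^2$ comes from the distance to $\theta_*$, and the term $s_t^2$ from the determinant.
The first pays for an inaccurate estimate and the second for the perturbation.

\subsection{Regret Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d>T$, then $R(\pi)\le2T\le2\sqrt{dT}$. So let $d\le T$ and $\eta=\frac14\sqrt{d/T}$. In each round,
\[
\E_t[\ell_t]
\step{a}{\le}4\kappa_t\,\frac{s_t^2+\delta_t^2}{\sigma_t^2}+\frac{4\kappa_t}{T\sigma_t^2}
\step{b}{\le}\frac4\eta\,\E_t[\Psi_t-\Psi_{t+1}]+48\eta L+\frac4{\sqrt T},
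\]
where (a) is Lemma~\ref{lem:regret} with $\sigma_t^2=s_t^2+1/T$, and (b) uses Lemma~\ref{lem:drift},
$\kappa_t\le\sigma_t$, and $\sigma_t\ge1/\sqrt T$.

Since $|\alpha_t|\le2\eta T\le T/2$, every $A_t$ with $t\le T+1$ satisfies
$A_t\preceq(1+T^2/2)I$. Together with \eqref{eq:stable}, this shows that the $\Psi_t$ are bounded
random variables. As $\Psi_1=\|\theta_*\|_2^2\le1$, it also gives
\[
\Psi_1-\Psi_{T+1}\le1+d\log(1+T^2/2)\le2dL ,
\]
where the last step holds because $3(1+T^2/2)\le(1+4T)^2$. Taking expectations and summing over $t$,
\[
R(\pi)\le\frac{8dL}{\eta}+48\eta TL+4\sqrt T=44\sqrt{dT}\,L+4\sqrt T\le48\sqrt{dT}\,L .\qedhere
\]
\end{proof}

\section{Conclusion}

A symmetric perturbation with tail \eqref{eq:tail} ties the regret of a second-price bid to the
information that the bid produces, and this is enough for $\widetilde O(\sqrt{dT})$ regret. Under
binary feedback, first-price auctions have the slower rate $T^{2/3}$ \cite{wen-fpa}, and \cite{source}
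attributes the gap to the information carried by the second-price payment. Theorem~\ref{thm:main}
shows that the gap remains when this information is withheld. The proof uses the payment rule only in
Lemma~\ref{lem:regret}, through the optimality of truthful bidding and the cost of deviating from it.
Our algorithm randomizes every bid, whereas that of \cite{source} randomizes only a few. We do not
address whether the same generality is possible with little or no randomization.

\appendix

\section{Proof of Lemma~\ref{lem:iv}}\label{app:iv}
\begin{proof}
Given $\Fcal_t$ and $\xi_t$, the mean of $W_t$ is $F_t(\hmu_t+\xi_t)$. Averaging over the sign $Z_t$
gives
\[
\kappa_t=\E_t\big[Z_t\rho_tF_t(\hmu_t+Z_t\rho_t)\big]=\tfrac12\E_t[\phi_t(\rho_t)] .
\]
This lies in $[0,\sigma_t]$ by $0\le\phi_t(a)\le a$ and \eqref{eq:moments}. Next, write
\[
\xi_te_t=\xi_tv_{t,0}+\xi_tW_t(\Delta v_t-\mu_t)+\xi_tW_t\delta_t .
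\]
Given $\Fcal_t$, the perturbation $\xi_t$ has mean zero and is independent of the hidden triple. So
the first term has mean zero. The second has mean zero by Assumption~\ref{assum}, because $\xi_tW_t$ is
determined by $(\Fcal_t,\xi_t,m_t)$. The third has mean $\kappa_t\delta_t$.
\end{proof}

\section{Proof of Lemma~\ref{lem:regret}}\label{app:regret}
\begin{proof}
Let $b^*=\clip(\mu_t)$. For a fixed $z\in\R$ and $b=\clip(z)$, equation \eqref{eq:payoff} gives
\[
\br_t(b^*)-\br_t(b)=\E_t\Big[\big(\indic[b^*\ge m_t]-\indic[b\ge m_t]\big)(\mu_t-m_t)\Big].
\]
The two indicators differ with probability $|F_t(\mu_t)-F_t(z)|$. When they do, either
$z<m_t\le\mu_t$ or $\mu_t<m_t\le z$, because $\clip(z_1)<m\le\clip(z_2)$ implies $z_1<m\le z_2$. In
both cases the integrand equals $|\mu_t-m_t|\le\min\{2,|\mu_t-z|\}$. Hence $b^*$ is an optimal bid,
$\ell_t\in[0,2]$, and
\[
\br_t(b^*)-\br_t(\clip(z))\le|\mu_t-z|\cdot|F_t(\mu_t)-F_t(z)| .
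\]
Take $z=\hmu_t+\xi_t$ and $a=\max\{\rho_t,|\delta_t|\}$. Both $z$ and $\mu_t$ lie in
$[\hmu_t-a,\hmu_t+a]$, so $\ell_t\le2\phi_t(a)$. Therefore
\[
\E_t[\ell_t]\le2\,\E_t\big[\phi_t(\max\{\rho_t,|\delta_t|\})\big]
\step{a}{\le}2\,\E_t\big[\phi_t(\rho_t)\,\big|\,\rho_t\ge|\delta_t|\big]
\step{b}{\le}\frac{2\,\E_t[\phi_t(\rho_t)]}{\PP_t(\rho_t\ge|\delta_t|)}
\step{c}{=}4\kappa_t\,\frac{\sigma_t^2+\delta_t^2}{\sigma_t^2}.
\]
For (a), note that $\E_t[\phi_t(\max\{\rho_t,|\delta_t|\})]$ is a convex combination of
$\phi_t(|\delta_t|)$ and $\E_t[\phi_t(\rho_t)\mid\rho_t\ge|\delta_t|]$, and the latter is at least the
former since $\phi_t$ is nondecreasing. Step (b) uses $\phi_t\ge0$. Step (c) uses Lemma~\ref{lem:iv}
and \eqref{eq:tail}, which applies because $|\delta_t|\le2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:drift}}\label{app:drift}
\begin{proof}
For the first part of the potential,
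\begin{align*}
\|\theta_{t+1}-\theta_*\|_{A_{t+1}}^2
&\step{a}{\le}\big\|\theta_t-\theta_*+\alpha_te_tA_{t+1}^{-1}x_t\big\|_{A_{t+1}}^2\\
&=\|\theta_t-\theta_*\|_{A_t}^2+\alpha_tW_t\delta_t^2-2\alpha_te_t\delta_t
+\alpha_t^2e_t^2\,\|x_t\|_{A_{t+1}^{-1}}^2\\
&\step{b}{\le}\|\theta_t-\theta_*\|_{A_t}^2+\alpha_tW_t\delta_t^2-2\alpha_te_t\delta_t
+8\alpha_t^2s_t^2 .
\end{align*}
Here (a) holds because projection onto a closed convex set containing $\theta_*$, in the norm
$\|\cdot\|_{A_{t+1}}$, does not increase the distance to $\theta_*$ in that norm. Step (b) uses
$|e_t|\le2$ and $A_{t+1}^{-1}\preceq2A_t^{-1}$, which follows from \eqref{eq:stable}. For the second
part,
\[
\log\det A_{t+1}-\log\det A_t\step{c}{=}\log(1+\alpha_tW_ts_t^2)
\step{d}{\ge}\alpha_tW_ts_t^2-4\eta^2 ,
\]
where (c) is the determinant formula for a rank-one update, and (d) combines \eqref{eq:stable} with
$\log(1+u)\ge u-u^2$ for $|u|\le\frac12$. Together, the two displays give
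\[
\Psi_t-\Psi_{t+1}\ge2\alpha_te_t\delta_t+\alpha_tW_t(s_t^2-\delta_t^2)-8\alpha_t^2s_t^2-4\eta^2 .
\]
By the definition of $\kappa_t$, Lemma~\ref{lem:iv}, and \eqref{eq:moments},
\[
\E_t[\alpha_tW_t]=\frac{\eta\kappa_t}{\sigma_t^2},\qquad
\E_t[\alpha_te_t]=\frac{\eta\kappa_t\delta_t}{\sigma_t^2},\qquad
\E_t[\alpha_t^2s_t^2]=\frac{\eta^2s_t^2\,\E_t[\rho_t^2]}{\sigma_t^4}\le\eta^2L .
\]
Since $\delta_t$ and $s_t$ are $\Fcal_t$-measurable and $8L+4\le12L$, the lemma follows on taking
$\E_t$.
\end{proof}

\end{document}
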